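\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{cpt}{Compactness Theorem}
\newtheorem*{ect}{Effective Compactness Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand\HH{\mathbb{H}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cP{\mathcal{P}}
\newcommand\cR{\mathcal{R}}
\newcommand\cL{\mathcal{L}}
\newcommand\Isom{\operatorname{Isom}}
\newcommand\Fix{\operatorname{Fix}}
\newcommand\Hol{\operatorname{Hol}}

\begin{document}

\title{An Effective Compactness Theorem for Finitely Presented Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If a finitely presented group does not split over a virtually abelian subgroup, then its discrete and faithful actions on $\HH^n$ have uniformly bounded displacement. Kapovich asked for an explicit bound in terms of a presentation, and Lai found one for Coxeter groups. We find one for all finitely presented groups. For a presentation of length $\ell$ the bound is $2^{(600n\ell)^4}\log(1/\mu_n)$, where $\mu_n$ is a Margulis constant. Exponential growth in $\ell$ cannot be avoided. We make no assumption on torsion, cusps, or injectivity radius, and we also bound the displacement of groups that are unsplit only relative to finitely many elements.
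\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a group with a finite generating set $S$. The size of an action $\rho:G\to\Isom(\HH^n)$ is measured by its \emph{displacement}
$$B_\rho=\inf_{x\in\HH^n}\ \max_{s\in S}\ d(x,\rho(s)x).$$
When $G$ is not virtually abelian, the space of conjugacy classes of discrete and faithful actions is compact exactly when $B_\rho$ is bounded on it \cite{Be}. Thurston proved such compactness for acylindrical 3-manifold groups acting on $\HH^3$ \cite{Th}. Morgan and Shalen recast the question in terms of actions on trees \cite{MS,Mo}, and the work of Rips and Bestvina--Feighn \cite{BF} then gave the general statement.

\begin{cpt}
If $G$ is finitely presented, is not virtually abelian, and does not split over a virtually abelian subgroup, then for each $n$ the displacement is bounded on the discrete and faithful actions of $G$ on $\HH^n$.
\end{cpt}

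The proof takes a limit of a hypothetical divergent sequence of actions, and it yields no value for the bound. Kapovich posed the problem of finding a constructive proof, with an explicit bound in terms of $n$, the numbers of generators and relators, and the lengths of the relators \cite[Problem 11.21]{Ka}. Lai solved the problem for Coxeter groups \cite{La}. We solve it in general.

Let $\mu_n\le 1/3$ be a Margulis constant for $\HH^n$ (Theorem \ref{t:KM}), and write $\|g\|=\inf_x d(x,gx)$ for the translation length of an isometry.

\begin{ect}
Let $G=\langle S\mid\cR\rangle$ be a finite presentation, and let $\cP$ be a finite set of words in $S^{\pm1}$. Let $\ell$ be $|S|$ plus the total length of the words in $\cR$ and $\cP$. Then either $G$ splits nontrivially over a virtually abelian subgroup, with every element of $\cP$ conjugate into a vertex group, or
$$B_\rho\le 2^{(600n\ell)^4}\Big(\log\frac1{\mu_n}+\max_{\gamma\in\cP}\|\rho(\gamma)\|\Big)$$
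for every $n\ge2$ and every discrete and faithful $\rho:G\to\Isom(\HH^n)$.
\end{ect}

Kapovich's problem is the case $\cP=\emptyset$, where the maximum is read as zero. The bound is singly exponential, and any valid bound must grow at least like $2^{\ell/4}$ (Example \ref{e:sharp}). We have not tried to optimize the exponent. For a manifold as in Thurston's theorem, triangulated with $\tau$ tetrahedra, one can take $\ell\le18\tau$. For a closed surface group, one can take for $\cP$ any filling system of curves. The theorem then bounds the displacement by an explicit linear function of the lengths of those curves, in every dimension.

The closest earlier result is Lai's. Her bound is polynomial in the number of generators and does not involve the Coxeter exponents, so for Coxeter groups it is better than ours. Her argument starts from the fixed points of the finite dihedral subgroups, which have no counterpart in a general presentation. Delzant \cite{De} and Barnard \cite{Bar} obtained effective results for actions on Gromov-hyperbolic spaces, under a lower bound on the injectivity radius. For rigid structures, White bounded the diameter of a closed hyperbolic 3-manifold in terms of a presentation \cite{Wh}, and Scull bounded systoles of finite-volume manifolds using effective real algebraic geometry \cite{Sc}.

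Several ideas in the proof have known origins. We obtain trees from unbounded curves of representations, as Morgan and Shalen do, and splittings from Dunwoody's tracks \cite{Du}. The commutator argument in Section \ref{s:segment} is a quantitative form of the usual proof that limiting actions have small arc stabilizers \cite{Be}. Our treatment of the periodic case is analogous to the bound on the exponent of periodicity in Makanin's algorithm \cite{KP}. The trimming of bands in Section \ref{s:bands} is modelled on the independent generators of Gaboriau \cite{Ga} and Gaboriau--Levitt--Paulin \cite{GLP}. The curvature argument in Section \ref{s:round} is that of Sieradski's coloring test and Gersten's weight test \cite{Si,Ge}. We use neither the Rips machine nor the Compactness Theorem itself.

\subsection*{Summary}
Section \ref{s:prelim} fixes conventions. In Section \ref{s:segment} we show that elements of a discrete group which move a long segment by a small fraction of its length generate a virtually abelian group. In Section \ref{s:tree} we replace a single action with large displacement by an action on a simplicial tree. The tree inherits the conclusion of Section \ref{s:segment}, but only for short words. The remaining task is to split a group that acts on such a tree (Theorem \ref{t:tree}).

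Section \ref{s:tracks} describes the action on the tree by bands in a Cayley complex. In Section \ref{s:subtree} we isolate a subtree that has short overlaps with its nearby translates, and we dispose of the periodic case. In Section \ref{s:bands} we show that the dependencies among bands change at only $O(\ell)$ scales, and we choose a long range of scales with no change. In Section \ref{s:round} we describe the bands in that range by $O(\ell)$ lengths and round these lengths to integers. The result contains a track with virtually cyclic stabilizer. The required width of the range does not depend on its position, which is why the final bound is singly exponential. Section \ref{s:final} assembles the proof.

\section{Presentations and discrete groups}
\label{s:prelim}

\subsection{Presentations}
A group is \emph{small} if it is virtually abelian. A \emph{small splitting} of $(G,\cP)$ is a nontrivial decomposition of $G$ as an amalgam or HNN-extension over a small subgroup, in which each element of $\cP$ is conjugate into a vertex group.

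\begin{defn}
A presentation of $(G,\cP)$ is \emph{triangular of size $t$} if all relators have length three, $\cP\subset S$, and
$$|S|+3|\cP|\le t,\qquad |\cR|+2|\cP|\le t.$$
Relators need not be reduced, and generators may be trivial in $G$.
\end{defn}

\begin{lemma}\label{l:triangular}
A presentation of length $\ell$ can be replaced by a triangular one of size $5\ell$ whose generating set contains the original one.
\end{lemma}

\begin{proof}
Discard empty words. Add a generator $z$ and the relator $zzz^{-1}$. Replace each word $s_1\cdots s_j$ of $\cR$ or $\cP$ by the relators $y_{i-1}s_iy_i^{-1}$ for $1\le i\le j$, where $y_0=z$ and $y_1,\dots,y_{j-1}$ are new generators. For a word of $\cR$ let $y_j=z$. For a word of $\cP$ let $y_j$ be a new generator, which takes its place in $\cP$. There are now at most $\ell+1$ generators and $\ell+1$ relators, and $|\cP|\le\ell$.
\end{proof}

\subsection{Notation}
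Given $n\ge2$ and $t\ge1$, we use the following constants.
\begin{center}
\begin{tabular}{lll}
$\kappa=64n$ & $E=2^{25t}$ & $\beta=\kappa E$\\[2pt]
$P=2^{100nt}$\quad{} & $M=P^{15000t^2}$\quad{} & $D=M^{3n}$
\end{tabular}
\end{center}
Note that $P\ge10^5t^2\beta^2$ and $D\ge M^{n+4}$. We write $|g|$ for word length and $|I|$ for the length of an interval.

\subsection{Standard facts}
Let $G\subset\Isom(\HH^n)$ be discrete. We use the following facts about elementary groups; see \cite{Ra}. A subgroup of $G$ is small if and only if it contains no free group of rank two. A subgroup is finite if and only if it fixes a point of $\HH^n$, and its fixed set is then a totally geodesic subspace. An infinite small subgroup has one or two limit points, and all of its infinite subgroups have the same limit set. The stabilizer in $G$ of a set of one or two ideal points is small.

\begin{thm}[Kazhdan--Margulis; see \cite{Ra}]\label{t:KM}
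There is a constant $\mu_n\in(0,1/3]$ such that a discrete subgroup of $\Isom(\HH^n)$ is small whenever it is generated by elements that move a common point by at most $\mu_n$.
\end{thm}

Any four points of $\HH^n$ satisfy \cite{CDP}
\begin{equation}\label{e:four}
d(x,y)+d(z,w)\le\max\{d(x,z)+d(y,w),\ d(x,w)+d(y,z)\}+3.
\end{equation}
In a tree the same holds with $0$ in place of $3$.

We also need Dirichlet's theorem on simultaneous approximation, in the following form.

\begin{thm}[Dirichlet]\label{t:dirichlet}
Given real numbers $x_1,\dots,x_d$, a number $a>0$, and an integer $q\ge2$, there is $\lambda\in[aq^{-d},a]$ such that every $x_i$ is within $\lambda/q$ of $\lambda\Z$.
\end{thm}

\section{Isometries that almost fix a long segment}
\label{s:segment}

This section contains our only use of the Margulis constant.

\begin{prop}\label{p:segment}
Let $r\ge\log(1/\mu_n)$, and let $p,q\in\HH^n$ satisfy $d(p,q)\ge30nr$. Let $\Sigma$ be a subset of a discrete group whose elements move $p$ and $q$ by at most $r$. Then $\langle\Sigma\rangle$ is small.
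\end{prop}

\begin{proof}
Let $c$ be the unit speed line with $p=c(-a)$ and $q=c(a)$, so that $a\ge(4n+18)r$. Fix $g\in\Sigma$. In the hyperboloid model,
$$gc(x)=\frac{\sinh(a-x)\,gp+\sinh(a+x)\,gq}{\sinh 2a}.$$
The hyperbolic sine of the distance from a point to $c$ is the norm of its component orthogonal to the plane of $c$. So for $|x|\le a/2$ the distance from $gc(x)$ to $c$ is at most
$$\sinh r\,\frac{\cosh x}{\cosh a}\le\epsilon:=e^{r-a/2}.$$
Let $c(\phi(x))$ be the projection of $gc(x)$ to $c$. The function $\phi$ is 1-Lipschitz, and $|\phi(x)-x|\le r$ by convexity of the distance function. Hence $\phi(a/2)-\phi(-a/2)$ is positive, and so it is at least $a-2\epsilon$. Thus $\phi(x)-x$ varies by at most $2\epsilon$ on $[-a/2,a/2]$. With $\tau_g=\phi(0)$ we obtain
$$|\tau_g|\le r,\qquad d(gc(x),c(x+\tau_g))\le3\epsilon\quad\text{for }|x|\le a/2.$$
It follows that a word in $\Sigma^{\pm1}$ of length at most $m=2n+8$, with all exponent sums zero, moves $c(0)$ by at most $3m\epsilon\le3me^{-mr}\le e^{-r}\le\mu_n$.

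Let $H_j$ be generated by the elements $u[g,h]u^{-1}$, where $g,h\in\Sigma$ and $u$ is a word of length at most $j$ in $\Sigma^{\pm1}$. Then $H_{n+2}$ is small, and each element of $\Sigma^{\pm1}$ conjugates $H_j$ into $H_{j+1}$. If $H_{n+1}$ is infinite, then it has the same limit set as each of these conjugates. So $\Sigma$ preserves that limit set, and $\langle\Sigma\rangle$ is small.

Otherwise $\Fix H_0\supset\dots\supset\Fix H_{n+1}$ are nonempty subspaces, so $\Fix H_j=\Fix H_{j+1}=F$ for some $j$. For $g\in\Sigma$ we have $F\subset\Fix(gH_jg^{-1})=gF$, so $gF=F$. The group $\langle\Sigma\rangle$ acts on $F$ with finite kernel and abelian image, and therefore it is small.
\end{proof}

\section{A large action is approximately an action on a tree}
\label{s:tree}

Let $G\subset\Isom(\HH^n)$ be discrete, let $(G,\cP)$ have a triangular presentation of size $t$, and let $B$ be the displacement of the inclusion. Put
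$$\Lambda=\log(1/\mu_n)+\max_{\gamma\in\cP}\|\gamma\|.$$

\begin{defn}\label{d:locally small}
Let $G$ act on a simplicial tree $T$ whose edges have equal lengths. Let $o$ be a vertex, and let $L=\max_{s\in S}d(o,so)$. We call $(T,o)$ \emph{locally small} if the following hold.
\begin{itemize}
\item[(T1)] $L>0$, and $\max_{s\in S}d(y,sy)\ge L$ for every point $y\in T$.
\item[(T2)] Each element of $\cP$ has translation length at most $L/D$ in $T$.
\item[(T3)] Let $s\in S$, and let $I\subset[o,so]$ be an interval with $|I|\ge L/D$. The elements of word length at most $D$ that move both ends of $I$ by at most $|I|/\kappa$ generate a small group.
\end{itemize}
\end{defn}

The main theorem is the combination of the next two statements. We prove the first in this section and the second in Sections \ref{s:tracks}--\ref{s:round}.

\begin{prop}\label{p:approx}
If $B>D^{26tn^2}\Lambda$, then $G$ has a locally small tree.
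\end{prop}

\begin{thm}\label{t:tree}
If $G$ has a locally small tree, then $(G,\cP)$ has a small splitting.
\end{thm}

The proof of Proposition \ref{p:approx} rests on the following consequence of \cite[Theorem 1]{JPT}.

\begin{thm}[Jeronimo--Perrucci--Tsigaridas]\label{t:JPT}
Let $Z\subset\R^k$, $k\ge2$, be a compact set defined by $m$ polynomial equations and weak inequalities. Suppose that the polynomials have degree at most an even number $d$, and integer coefficients of absolute value at most $h$, where $h\ge2k+2m$. If a coordinate function is positive on $Z$, then it is at least $(16hd^k)^{-k(2d)^k}$ on $Z$.
\end{thm}

Assume the hypothesis of Proposition \ref{p:approx}. Put $Q=D^2$ and $\eta=B/Q$, so that $\eta>Q^{12tn^2}\Lambda$. Choose $x\in\HH^n$ moved at most $2B$ by every generator.

\begin{lemma}\label{l:tree}
There is an action of $G$ on a simplicial tree $T$ with edges of equal lengths, and a vertex $o'$, such that
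$$|d(o',go')-d(x,gx)|\le2\eta\qquad\text{whenever }|g|\le Q.$$
\end{lemma}

\begin{proof}
Use the hyperboloid model with $x=(1,0,\dots,0)$, so that $\cosh d(x,gx)$ is the matrix entry $g_{00}$. For each word $g$ of length at most $Q$, choose an integer $a_g\in[0,2Q^2]$ with $e^{a_g\eta}\le g_{00}\le e^{(a_g+1)\eta}$.

Let $Z$ be the set of tuples $((X_s)_{s\in S},u,z)$ such that the matrices $X_s$ lie in $O(n,1)$ and satisfy the relators, and
$$u\ge1,\qquad uz=1,\qquad u^{a_g}\le g(X)_{00}\le u^{a_g+1}\quad\text{for all these words }g.$$
Each point of $Z$ defines an action of $G$ on $\HH^n$, and the given action is a point with $u=e^\eta$. Inversion is linear on $O(n,1)$. So $Z$ is defined in $k\le t(n+1)^2+2\le3tn^2$ variables, and in the notation of Theorem \ref{t:JPT} we may take $d=2Q^2+2$ and $h=Q^Q$.

Suppose $u$ were bounded on $Z$. All entries of $X_s$ are at most $(X_s)_{00}$ in absolute value, so $Z$ would be compact. Theorem \ref{t:JPT}, applied to $z$, would give
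$$\eta\le k(2d)^k\log(16hd^k)\le Q^{3k+3}\le Q^{12tn^2},$$
which is false.

So $u$ is unbounded. By semialgebraic choice and Puiseux's theorem \cite{BCR}, the set $Z$ contains a curve, parametrized by all large $u$, whose coordinates are convergent Laurent series in $u^{-1/q}$ for some integer $q\geq1$. Along this curve the limit
$$\delta(g)=\lim_{u\to\infty}\frac{d(x,g(X)x)}{\log u}$$
exists for every $g\in G$ and lies in $\frac1q\Z$. By \eqref{e:four}, the invariant pseudometric $\delta(g^{-1}g')$ on $G$ satisfies the four-point inequality of a tree. The values of $2q\delta$ are even integers, so by \cite{Ch} there is an action on a simplicial tree, with a vertex $o'$, such that $d(o',go')=2q\delta(g)$. Rescale so that $d(o',go')=\eta\delta(g)$. For $|g|\le Q$, both $\eta\delta(g)$ and $\log\cosh d(x,gx)$ lie in $[a_g\eta,(a_g+1)\eta]$. The lemma follows.
\end{proof}

The actions along the curve need not be discrete. This is why (T3) is restricted to short words.

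\begin{proof}[Proof of Proposition \ref{p:approx}]
Let $\Omega\subset T$ be the union of the geodesics $[go',g'o']$ with $|g|,|g'|\le2$. For $p\in\Omega$, choose such a geodesic through $p$, and let $\hat p$ divide $[gx,g'x]$ in the same ratio. If $p$ lies on a geodesic $[y,z]$, then for any point $q$
$$d(q,p)=\max\{d(q,y)-d(y,p),\ d(q,z)-d(z,p)\}.$$
This is exact in a tree, and it holds in $\HH^n$ with error at most $3$ by \eqref{e:four}. Applying it twice gives
\begin{equation}\label{e:compare}
|d(p,gq)-d(\hat p,g\hat q)|\le6\eta+6\le10\eta\qquad(p,q\in\Omega,\ |g|\le D).
\end{equation}

The finite tree $T_0=\bigcup_s[o',so']$ meets the axis or fixed set of each generator, so projection to $T_0$ increases no function $d(y,sy)$. Hence $\max_sd(y,sy)$ attains its minimum $L$ at a rational point $o$ of an edge of $T_0$. We subdivide $T$ uniformly to make $o$ a vertex. Each $[o,so]$ lies in $T_0\cup sT_0\subset\Omega$. By \eqref{e:compare} we have $L\ge B-10\eta\ge B/2$. This gives (T1), and also
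$$10\eta\le L/(\kappa D).$$

For $\gamma\in\cP$ put $b_j=d(x,\gamma^jx)$. By \eqref{e:four}, $b_j+b_2\le\max\{b_{j-1},b_{j+1}\}+b_1+3$. If $b_2-b_1-3>0$, induction gives $b_{j+1}-b_j\ge b_2-b_1-3$. So in any case $b_2-b_1\le\|\gamma\|+3$. The translation length of $\gamma$ in $T$ is $\max\{0,d(o',\gamma^2o')-d(o',\gamma o')\}$, which is therefore at most $\Lambda+3+4\eta\le10\eta$. This gives (T2).

Finally let $I=[p,q]$ be as in (T3), and put $r=2|I|/\kappa\ge20\eta$. By \eqref{e:compare}, the elements in question move $\hat p$ and $\hat q$ by at most $r$, and $d(\hat p,\hat q)\ge(\kappa-1)r/2\ge30nr$. Proposition \ref{p:segment} gives (T3).
\end{proof}

\section{Bands and tracks}
\label{s:tracks}

From here to the end of Section \ref{s:round}, we fix a locally small tree $(T,o)$ and \emph{assume that $(G,\cP)$ has no small splitting}. The goal of this section is Proposition \ref{p:return}, which finds a short hyperbolic element along every long segment.

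We give the edges of $T$ length one. Subdividing uniformly and rescaling preserves (T1)--(T3), and we do so freely. In particular, $G$ acts without inversions, and any finitely many rational lengths may be taken to be integers.

\subsection{The complex}
Let $K_0$ be the Cayley 2-complex of the presentation. For each $\gamma\in\cP$ we add, together with their translates under a free action of $G$:
\begin{itemize}
\item a vertex $u_\gamma$;
\item edges $[1,u_\gamma]$, $[1,\gamma u_\gamma]$, and $[u_\gamma,\gamma u_\gamma]$;
\item triangles $(1,u_\gamma,\gamma u_\gamma)$ and $(1,\gamma u_\gamma,\gamma)$, the second having $\gamma[1,u_\gamma]$ as a side.
\end{itemize}
The resulting complex $K$ collapses to $K_0$, so it is simply connected. The group acts freely, with at most $t$ orbits of edges and $t$ orbits of triangles. We call the translates of the edges $[u_\gamma,\gamma u_\gamma]$ \emph{peripheral}.

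If $e$ is $[1,s]$ with $s\in S$, or one of the three edges listed above, put $\pi(ge)=g$. For any edges $e,e'$ define
$$d(e,e')=|\pi(e)^{-1}\pi(e')|,\qquad |g|_e=d(e,ge).$$
Two sides of a triangle are at distance at most $1$, and two edges with a common vertex are at distance at most $2$. Also $|g|_{e'}\le|g|_e+2d(e,e')$.

Define an equivariant map $f$ from the 1-skeleton of $K$ to $T$ as follows. Let $f(1)=o$, let $f(u_\gamma)$ be the point nearest to $o$ on the axis or fixed set of $\gamma$, and send edges to geodesics. The images of $1,u_\gamma,\gamma u_\gamma,\gamma$ lie in this order on $[o,\gamma o]$. We give each edge $e$ the metric of $f(e)$, whose length lies in $[0,L]$.

A \emph{segment} is an oriented subinterval of an edge of $K$, with rational ends and positive length. A \emph{unit segment} has length one and integer ends. A \emph{shift} of a segment is obtained by sliding it a positive distance along its edge. For a segment $I\subset e$ put
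$$G(I;R,\epsilon)=\big\langle\, g \;:\; |g|_e\le R,\ g\text{ moves both ends of }f(I)\text{ by at most }\epsilon\,\big\rangle.$$
Such a generator moves every point of $f(I)$ by at most $\epsilon$. By (T3),
\begin{equation}\label{e:small}
G(I;D,|I|/\kappa)\text{ is small whenever }|I|\ge L/D.
\end{equation}

\subsection{Bands}
The boundary of a triangle maps onto a tripod, possibly degenerate, with one \emph{leg} for each corner. If the leg is not a point, the two sides at the corner each contain an interval mapping onto it. The isometry between these intervals that commutes with $f$ is a \emph{band}. The intervals are its \emph{bases}, and their length is its \emph{width}.

A \emph{chain} is a finite sequence of bands, each used in either direction. It \emph{carries} $I$ to $I'$ if the composition is defined on all of $I$ and takes it to $I'$, respecting orientations. In that case $f(I)=f(I')$. Since there are no inversions, no unit segment is carried to a translate of its own reverse.

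Let $\Hol(I)$ be the group of all $g$ such that $I$ is carried to $gI$. It fixes $f(I)$ pointwise. The \emph{orbit graph} of $I$ has as vertices the $G$-orbits of the segments to which $I$ is carried, and as edges the orbits of single steps. It is connected, and lifting loops maps its fundamental group onto $\Hol(I)$. So if $I\subset e$ and the orbit graph has at most $r$ vertices, then each vertex is reached in at most $r$ steps, and $\Hol(I)$ is generated by elements with $|g|_e\le2r$.

\begin{lemma}\label{l:dichotomy}
Let $I\subset e$ be a segment, let $0<\delta<|I|$, and put $r=2tL/\delta$. At least one of the following holds.
\begin{enumerate}
\item Some $g$ with $|g|_e\le2r$ is hyperbolic on $T$, has translation length at most $\delta$, and has $f(I)$ on its axis.
\item The orbit graph of $I$ has at most $r$ vertices, and no two of them differ by a shift of at most $\delta$.
\end{enumerate}
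\end{lemma}

\begin{proof}
Suppose that chains of length at most $r$ carry $I$ to $I_1$ and to $gI_1'$, where $I_1'$ is a shift of $I_1$ by at most $\delta$. Then $|g|_e\le2r$, and $g$ maps $f(I_1')$ to $f(I_1)=f(I)$, preserving direction. So (1) holds.

Otherwise the orbits reached in at most $r$ steps are spaced more than $\delta$ apart on each of at most $2t$ orbits of oriented edges. There are then at most $r$ of them. A ball of radius $r$ that has at most $r$ vertices exhausts a connected graph, so (2) holds.
\end{proof}

\subsection{Tracks}
A \emph{pattern} in $K$ consists of finitely many points on each edge, joined within each triangle by disjoint arcs that cut off corners. Each point on the boundary of a triangle is an end of exactly one arc in that triangle. The components of a pattern are its \emph{tracks}. Since $K$ is simply connected, each track separates it into two parts. The tracks are thus the edges of a \emph{dual tree}, whose vertices are the complementary regions \cite{Du}.

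\begin{lemma}\label{l:essential}
Let $V$ be a nonempty $G$-invariant pattern with the following properties.
\begin{enumerate}
\item Each track meets each edge at most once, and there are no arcs at a corner whose leg is a point.
\item Let $u$ be a vertex of $K_0$, and let $\sigma$ be the first track met by some edge of $K_0$ issuing from $u$. Then there is a point $y\in T$ that is interior to $f(e)$ for every such edge $e$ meeting $\sigma$ first. Moreover $d(y,gy)<L$ whenever $g\sigma=\sigma$ and some edge disjoint from $V$ joins $u$ to $gu$.
\end{enumerate}
Then every track of $V$ with small stabilizer meets a peripheral edge.
\end{lemma}

\begin{proof}
Let $T_V$ be the dual tree, and let $z$ be the region containing the vertex $1$. By (1), every track meets an edge of $K_0$, and the edge $[1,s]$ traces the geodesic $[z,sz]$. So $T_V$ is the convex hull of $Gz$.

Suppose that $T_V$ has a proper nonempty closed invariant subtree $T'$. Then $z\notin T'$. Let $\sigma$ be the first edge on the way from $z$ to $T'$, and let $s\in S^{\pm1}$. If $sz=z$, then $[1,s]$ misses $V$ and $s\sigma=\sigma$. If $sz\ne z$, then $[z,sz]$ begins with $\sigma$, because $z$ and $sz$ are equally far from $T'$. The second case occurs, so (2) provides a point $y$.

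In the first case $d(y,sy)<L$. In the second case $y$ is interior to both $[o,so]$ and $[o,s^{-1}o]$. Then $y$ and $sy$ are both interior to $[o,so]$, so again $d(y,sy)<L$. This contradicts (T1).

Thus $G$ acts minimally on $T_V$. Collapsing all edges outside the orbit of a track gives a nontrivial splitting over a subgroup of index at most two in its stabilizer. If the track misses the peripheral edges, then each $\gamma\in\cP$ fixes the region containing $u_\gamma$. By our standing assumption, the stabilizer is then not small.
\end{proof}

In the next two statements, $\theta$ is any integer with $\theta\ge L/M^{n+2}$.

\begin{lemma}\label{l:exit}
Let $W$ be a segment of length $2\theta+1$ centered on a unit segment $x$. If the orbit graph of $W$ has at most $2tL/\theta$ vertices, then some chain carries $x$ but not $W$.
\end{lemma}

\begin{proof}
Place a point at the middle of every unit segment, and join the points that correspond under a band. In this pattern, all points of a track $\sigma$ have the same image $y\in T$. So the hypotheses of Lemma \ref{l:essential} hold.

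Suppose that every chain carrying $x$ carries $W$. Then the track through $x$ has stabilizer $\Hol(W)\subset G(W;D,0)$, which is small by \eqref{e:small}. The track meets only edges of length at least $|W|$, and by (T2) these are not peripheral. This contradicts Lemma \ref{l:essential}.
\end{proof}

\begin{prop}\label{p:return}
Let $I\subset e$ be a segment of length $27t\theta$ with integer ends. There are a subsegment $J\subset I$ of length $\theta$ and a hyperbolic element $g$ such that $|g|_e\le4tL/\theta$, the axis of $g$ contains $f(J)$, and $gf(J)\subset f(I)$.
\end{prop}

\begin{proof}
Consider the subsegments $W\subset I$ of length $2\theta+1$ with integer ends, oriented like $I$. There are more than $24t\theta$ of them. Apply Lemma \ref{l:dichotomy} to each, with $\delta=\theta$. If the first alternative ever holds, we are done.

Otherwise Lemma \ref{l:exit} applies. Each $W$ is then carried, in at most $2tL/\theta$ steps, to a segment that protrudes from a base containing its central unit segment. That unit segment is among the first or last $\theta$ in the base. There are at most $6t$ orbits of bases, and hence at most $24t\theta$ orbits of such oriented segments.

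So two distinct subsegments $W,W'$ reach the same orbit. This gives $g$ with $|g|_e\le4tL/\theta$ and $gf(W)=f(W')$, preserving direction along $f(I)$. Such an element is hyperbolic, with $f(W)$ on its axis.
\end{proof}

\section{Isolating a subtree}
\label{s:subtree}

We now find a subgroup $N$ and an $N$-invariant subtree $A$ that has short overlaps with its nearby translates. Proposition \ref{p:admissible} reduces the search for a splitting of $G$ to the construction of an $N$-invariant pattern.

\subsection{The subgroup and the subtree}
There are two cases. In each we choose a segment $I_*\subset e_*$, numbers $\theta,R,\epsilon$, and a group $N$ containing $H_*=G(I_*;R,\epsilon)$.

\smallskip\noindent\emph{Periodic case.}
Suppose that $G(I_*;M^{n+3},|I_*|/\beta)$ is infinite for some segment with $|I_*|\ge L/M^{n+1}$. Put
$$\theta=|I_*|/E,\qquad R=M^{n+3},\qquad\epsilon=\theta/\kappa.$$
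Then $H_*$ is infinite, and it is small by \eqref{e:small}. Let $N$ be the stabilizer of its limit set. This group is small.

\smallskip\noindent\emph{Aperiodic case.}
Suppose that all those groups are finite. For $0\le j\le n+1$, let $d_j$ be the least dimension of the fixed set in $\HH^n$ of a group $G(I;M^{j+2},0)$ with $|I|\ge L/M^j$. Then $n\ge d_0\ge\dots\ge d_{n+1}\ge0$, so $d_j=d_{j+1}$ for some $j\le n$. Let $I_*$ realize $d_j$, and put
$$\theta=L/M^{j+1},\qquad R=M^{j+2},\qquad\epsilon=0.$$
Here $|I_*|\ge M\theta$. Let $F\subset\HH^n$ be the fixed set of $H_*$. Let $N$ be the stabilizer of $F$, and let $H$ be its pointwise stabilizer, a finite normal subgroup of $N$.

\smallskip
In both cases
$$\theta\ge L/M^{n+2},\qquad|I_*|\ge E\theta,\qquad ML/\theta\le R\le D/3.$$
We subdivide so that $\theta$ and the ends of $I_*$ are integers. Let $\Sigma$ be the defining set of generators of $H_*$.

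\begin{lemma}\label{l:rigid}
Let $J\subset e$ be a segment with $|J|\ge\theta$. Suppose that, for $i=1,2$, every $h\in g_i\Sigma g_i^{-1}$ has $|h|_e\le3R$ and moves the points of $f(J)$ by at most $\epsilon$. Then $g_1N=g_2N$. In the aperiodic case, moreover, $G(J;3R,0)\subset g_1Hg_1^{-1}$.
\end{lemma}

\begin{proof}
The group $G(J;3R,\epsilon)$ contains both groups $g_iH_*g_i^{-1}$. In the periodic case it is small by \eqref{e:small}, so these two groups have the same limit set. In the aperiodic case its fixed set lies in $g_1F\cap g_2F$ and has dimension at least $d_{j+1}=\dim F$. So that fixed set equals both $g_1F$ and $g_2F$.
\end{proof}

\begin{lemma}\label{l:A}
There is an $N$-invariant subtree $A\subset T$ such that $|f(e_*)\cap A|\ge|I_*|/2$, and each element of $\Sigma$ moves each point of $A$ by at most $\epsilon$. In the periodic case $A$ is a line. In the aperiodic case $A$ is the fixed set of $H$ in $T$.
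\end{lemma}

\begin{proof}
Apply Proposition \ref{p:return} to the initial and the terminal subsegments of $I_*$ of length $27t\theta$. Let $g$ and $J$ be either result. Both $\Sigma$ and $g\Sigma g^{-1}$ move the points of $gf(J)\subset f(I_*)$ by at most $\epsilon$, and $|g|_{e_*}\le R$. By Lemma \ref{l:rigid}, $g\in N$. Every nonempty $N$-invariant subtree contains the axes of these two elements. So it meets $f(I_*)$ in length at least $|I_*|-54t\theta\ge|I_*|/2$.

In the aperiodic case, the fixed set of the finite group $H$ is such a subtree, and $\Sigma\subset H$. In the periodic case, $N$ is virtually abelian and contains a hyperbolic element, so it preserves a line $A$. An element of $\Sigma$ moves all points of $f(I_*)\cap A$ by at most $\epsilon$. It therefore acts on $A$ as a translation by at most $\epsilon$.
\end{proof}

\subsection{Runs}
Put $a(e)=|f(e)\cap A|$. An edge is \emph{long} if $a(e)\ge4\theta$, and \emph{near} if it is within distance $R$ of an edge of $Ne_*$. By Lemmas \ref{l:rigid} and \ref{l:A},
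\begin{equation}\label{e:overlap}
|f(e)\cap g_1A\cap g_2A|<\theta\quad\text{if $g_1^{-1}e$ and $g_2^{-1}e$ are near and }g_1N\ne g_2N.
\end{equation}

Let $C$ be the set of long edges joined to $Ne_*$ by a path of long edges. For $e\in C$, the interval $e\cap f^{-1}(A)$ is the \emph{run} of $e$. Consider a triangle with a side in $C$. It is \emph{singular} if $A$ meets at least two legs of its tripod in positive length, and \emph{regular} otherwise. A regular triangle has two sides in $C$, and one of its bands restricts to an isometry between their runs. We call this restriction a \emph{regular band}.

\begin{lemma}\label{l:C}
\begin{enumerate}
\item We have $|C/N|\le tL/\theta$, and every edge that shares a vertex with an edge of $C$ is near.
\item There are at most $3t$ $N$-orbits of singular triangles.
\item Every run is carried by regular bands to a run on a side of a singular triangle.
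\end{enumerate}
\end{lemma}

\begin{proof}
(1) An interval of length at most $L$ contains at most $L/(2\theta)$ intervals of length at least $4\theta$ with pairwise overlaps less than $\theta$. By \eqref{e:overlap}, there are thus at most $tL/(2\theta)$ $N$-orbits of edges that are long and near. Start from $Ne_*$, and repeatedly add all long edges that share a vertex with those already found. For the first $\lfloor tL/\theta\rfloor$ rounds all edges found, and all their neighbors, are near. So the process stops within these rounds.

(2) Fix a triangle $\Delta$. If $g^{-1}\Delta$ is singular, then $gA$ contains the center of the tripod of $\Delta$, together with an adjacent interval of length $2\theta$ in some leg. By (1) and \eqref{e:overlap}, each leg serves at most one coset $gN$.

(3) Suppose that a run is a counterexample, and choose in it a segment $W$ as in Lemma \ref{l:exit}. Every chain carrying the central unit segment of $W$ passes only through regular triangles, so it carries the whole run. The orbit graph of $W$ has at most $2|C/N|$ vertices. This contradicts Lemma \ref{l:exit}.
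\end{proof}

\subsection{Admissible patterns}

\begin{defn}
A nonempty $N$-invariant pattern $v$ is \emph{admissible} if the following hold.
\begin{itemize}
\item[(A1)] It meets only edges of $C$. It has arcs at a corner only if $A$ meets the corresponding leg in length at least $4\theta$.
\item[(A2)] It meets every $e\in C$ with $a(e)\ge L/2$.
\item[(A3)] Each track meets each edge at most once.
\item[(A4)] If two edges issuing from a common vertex meet the same track first, then their images share an edge of $A$.
\end{itemize}
\end{defn}

\begin{prop}\label{p:admissible}
No track of an admissible pattern has small stabilizer in $N$.
\end{prop}

\begin{proof}
We first place the translates $gv$, for $gN\in G/N$, disjointly. On an edge $e$, order the cosets with $e\in gC$ by the positions of the intervals $f(e)\cap gA$. Put down the points of the patterns $gv$ in consecutive blocks, in this order. By \eqref{e:overlap}, the order can be read from the midpoints of any subintervals of these intervals that have length at least $2\theta$.

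By (A1), the cosets with arcs at a given corner therefore appear on both adjacent sides in the order in which the trees $gA$ meet the leg. Likewise, on each side, the points joined to one corner precede those joined to the other. So no arcs cross. We obtain a $G$-invariant pattern $V$ whose tracks are the translates of those of $v$. The stabilizer in $G$ of a track of $v$ lies in $N$. Peripheral edges are too short to meet $V$.

It remains to check hypothesis (2) of Lemma \ref{l:essential}. After translating, we may assume that $\sigma$ is a track of $v$. Let $p$ be the point of $A$ nearest to $f(u)$. By (A4), the images of the edges from $u$ that meet $\sigma$ first all leave $p$ along the same edge of $A$. Let $y$ be the midpoint of that edge.

Suppose $g\sigma=\sigma$, and an edge $e$ from $u$ to $gu$ misses $V$. Then $g\in N$, so $d(p,gp)=a(e)$. Since $u$ lies on an edge of $C$, either $e\in C$ or $e$ is not long. In both cases $a(e)<L/2$, using (A2) in the first. Hence $d(y,gy)\le a(e)+1<L$.
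\end{proof}

\begin{prop}\label{p:periodic}
The periodic case does not occur.
\end{prop}

\begin{proof}
Identify $A$ with $\R$. For a vertex $u$ of $K$, let $h(u)$ be the projection of $f(u)$ to $A$, so that $|dh(e)|=a(e)$. By Lemma \ref{l:C}, the function $a$ takes at most $9t$ values on $C$. Theorem \ref{t:dirichlet} gives $\lambda$ with
$$16\theta\le4^{-9t}|I_*|/2\le\lambda\le|I_*|/2$$
such that these values are within $\lambda/4$ of $\lambda\Z$.

For an oriented edge $e$, let $c(e)$ be the integer nearest to $dh(e)/\lambda$ if $e\in C$, and zero otherwise. In a triangle with a side in $C$, any side outside $C$ is not long. So all three sides satisfy $|c-dh/\lambda|\le1/4$, and the sum of $c$ around the triangle vanishes. Hence $c=d\bar h$ for an integer-valued function $\bar h$ on the vertices. Extend $\bar h$ affinely, and let $v$ be the preimage of $\frac12+\Z$. Each element of $N$ changes $\bar h$ only by a sign and an integer constant, so $v$ is an $N$-invariant pattern.

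The pattern meets every $e\in C$ with $a(e)\ge\lambda$. So it meets $e_*$ and satisfies (A2). In a triangle that meets $v$, order the vertices so that $h(u_1)\le h(u_2)\le h(u_3)$. Then $\bar h$ is ordered in the same way, so there are no arcs at $u_2$. If there is an arc at $u_1$, then $A$ meets that leg in length $h(u_2)-h(u_1)\ge3\lambda/4$, and similarly at $u_3$. This gives (A1), and (A3) is clear. Two edges from one vertex that cross the same level of $\bar h$ have the same sign of $c$, and hence of $dh$. This gives (A4).

Since $N$ is small, $v$ contradicts Proposition \ref{p:admissible}.
\end{proof}

\section{Independent and redundant bands}
\label{s:bands}

We are now in the aperiodic case. In this section we find a scale at which each end of each wide band is either independent of the other bands or can be expressed through them in a bounded number of steps (Proposition \ref{p:redundant}).

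\begin{lemma}\label{l:aperiodic}
Let $I$ be a segment with $|I|\ge\theta$.
\begin{enumerate}
\item No chain carries $I$ to a translate of a shift of $I$ by at most $|I|/\beta$.
\item If $I$ lies in a run, then $\Hol(I)\subset H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{l:dichotomy} with $\delta=|I|/\beta$, so that $2r\le4t\beta L/\theta\le R$. The first alternative would put an element of infinite order in the finite group $G(I;M^{n+3},|I|/\beta)$. So the second holds. This proves (1), and shows that $\Hol(I)\subset G(I;R,0)$. Edges of $C$ are near, so (2) follows from Lemma \ref{l:rigid}.
\end{proof}

\subsection{Thresholds}
Consider the corners of singular triangles whose legs meet $A$ in length at least $4\theta$. We restrict their bands to $f^{-1}(A)$ and call the restrictions \emph{singular bands}. They form at most $9t$ $N$-orbits, and their bases lie in runs. From now on, ``band'' means regular or singular band, and ``orbit'' means $N$-orbit. We subdivide $T$ once more, so that $\theta$, the lengths of edges, and the positions of the ends of all runs and bases are even integers.

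A \emph{square} is the restriction of a band to a unit segment. Its \emph{depth} is its distance from the nearer end of the band if the band is singular, and is $\infty$ if the band is regular. Each singular band has two \emph{halves}, and in each half the depths are $0,1,2,\dots$. Number the orbits of halves; there are at most $18t$.

Let $\Gamma$ be the finite graph whose vertices are the orbits of unoriented unit segments in runs, and whose edges are the orbits of squares. Order its edges by decreasing depth. Break ties at finite depth by the numbering of halves, and at infinite depth arbitrarily. A square is \emph{rejected} if its two ends are joined in $\Gamma$ by a path of earlier squares, and \emph{accepted} otherwise. The accepted squares form a forest. The ends of a rejected square are joined by a simple path of earlier accepted squares.

\begin{lemma}\label{l:threshold}
Each half has a \emph{threshold} $\tau$, at most its width, such that its rejected squares are exactly those of depth less than $\tau$.
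\end{lemma}

\begin{proof}
Suppose that the square of depth $k\ge1$ in a half $z$ is rejected. It is then the latest edge of a simple cycle in $\Gamma$. The cycle lifts to a chain that carries a unit segment to a translate of itself, necessarily preserving orientation. All its squares have depth at least $1$, and regular bands carry whole runs. So we may slide the cycle by one unit, in the direction that lowers the depth of the given square.

The result is a closed path in $\Gamma$ whose depths are at least $k-1$. A square of depth $k-1$ on it comes from the square of depth $k$ in the same half. So the square of depth $k-1$ in $z$ occurs exactly once, and all the others are earlier. Hence it is rejected.
\end{proof}

\subsection{The choice of scale}
The thresholds and the half-widths of singular bands take at most $27t$ values. Consider the disjoint intervals $[\nu,5w]$ given by
$$\nu=P^{511ti}\theta,\qquad w=P^{510t}\nu,\qquad 1\le i\le27t+1.$$
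We fix one that contains none of those values. Note that
\begin{equation}\label{e:w}
4\theta\le\nu,\qquad w\le M\theta/2\le\min\{a(e_*),L/2\}.
\end{equation}

A singular band is \emph{wide} if its width exceeds $10w$. Every other singular band has width less than $2\nu$. In each half of a wide band, the part within distance $w$ of the end of the band is a \emph{collar}. The half and its collar are \emph{free} if the threshold is less than $\nu$, and \emph{redundant} if it exceeds $5w$. A \emph{core} is a regular band, or a wide band with its two collars removed. Bases of cores are closed intervals.

We will use the following observation. Suppose that a chain of cores carries a point $p$. If all its bands are regular, then it carries the whole run of $p$. Otherwise the $w$-neighborhood of $p$ lies in that run and is carried by the corresponding chain of bands.

\begin{prop}\label{p:redundant}
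Let $I,I'$ be the bases of a redundant collar, oriented compatibly. For some $h\in H$ there is a chain carrying $I$ to $hI'$, each step of which takes place within a core or within a free half. At most $18t\beta$ steps do not take place within a core.
\end{prop}

\begin{proof}
The square of depth $2w$ in the given half is rejected. Let $x,x'$ be its two unit segments, and let $W\supset I$ and $W'\supset I'$ be their $2w$-neighborhoods. Join $x$ to $x'$ in $\Gamma$ by a simple path of accepted squares of depth at least $2w$. These lie in regular or wide bands. The path lifts to a chain that carries $W$ to $hW'$ for some $h\in N$. The given band carries $W'$ to $W$, so $h\in\Hol(W')\subset H$.

If a square of the path has depth at least $3w$, then the corresponding step takes place within a core. Otherwise the square lies in a free half, because it is accepted. The step then takes place within distance $5w$ of the end of the band, and so within that half.

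Fix an orbit of free halves and an orientation. The squares of the path that occur there with depth in $[2w,3w)$ are distinct. By Lemma \ref{l:aperiodic}(1) they are more than $4w/\beta$ apart, so there are at most $\beta/2$ of them. Summing over orbits and orientations gives the bound.
\end{proof}

We fix such a chain for one collar in each redundant orbit, and use its translates for the others. The steps that do not take place within a core are called \emph{mixed}.

\section{Rounding the lengths}
\label{s:round}

This section proves the following statement. It contradicts Proposition \ref{p:admissible}, and so completes the proof of Theorem \ref{t:tree}.

\begin{prop}\label{p:round}
There is an admissible pattern that has a track with virtually cyclic stabilizer in $N$.
\end{prop}

\subsection{Letters}
On each run on a side of a singular triangle, mark its two ends, the point mapping to the center of the tripod, and the ends of the bases of the collars of that triangle. Let $Z_0$ be the set of marked points. Let $Z_1$ consist of $Z_0$ together with the ends of the images of $I$ just before and just after each mixed step of the chains fixed above. Then
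$$|Z_0/N|\le63t,\qquad|Z_1/N|\le63t+4(18t)^2\beta\le1400t^2\beta.$$

For $i=0,1$, let $\bar Z_i$ be the set of points carried into $Z_i$ by chains of cores. These points have even positions, and by Lemma \ref{l:C}(3) they include the ends of all runs. They cut the runs into \emph{$i$-pieces}. Each base of a core is a union of $i$-pieces, and the core maps $i$-pieces to $i$-pieces. A \emph{letter} is a half of a 1-piece.

\begin{lemma}\label{l:letters}
\begin{enumerate}
\item Up to cores and the action of $N$, there are at most $P$ unoriented letters.
\item An interval of length at most $w$ in a run meets at most $P$ letters.
\item There are numbers $x_1,\dots,x_d$, with $d\le126t$, such that the length of each letter is $\frac12\sum c_jx_j$ for integers $c_j$ with $\sum|c_j|\le P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Follow a chain of cores from an end of an $i$-piece until it first reaches $Z_i$. Before then the point is never an end of a base of a non-regular core, so the whole piece is carried along. Hence there are at most $2|Z_i/N|$ classes of $i$-pieces, and at most $4|Z_1/N|\le P$ classes of letters.

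(2) Suppose that distinct points $p,p'$ of one run are carried by cores to the same orbit of $Z_i$, with the same orientation. Then a chain of cores carries $p$ to a translate of $p'$, preserving orientation. It cannot carry the whole run onto its translate, since $p\ne p'$. So the corresponding chain of bands carries the $w$-neighborhood of $p$. By Lemma \ref{l:aperiodic}(1), $d(p,p')>2w/\beta$. Thus an interval of length at most $w$ contains at most $2\beta|Z_i/N|$ points of $\bar Z_i$. For $i=1$ this proves (2). For $i=0$ it shows that a base of a collar consists of at most $126t\beta$ 0-pieces.

(3) Let $x_1,\dots,x_d$ be the lengths of the 0-pieces; by the proof of (1), $d\le126t$. Say that a number has \emph{complexity at most $k$} if it equals $\sum c_jx_j$ with integers $c_j$ and $\sum|c_j|\le k$. Say the same of a point if its distance to an end of a 0-piece containing it has complexity at most $k$.

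Points of $\bar Z_0$ have complexity zero, and cores preserve complexity. A collar preserves distance to the ends of its bases, so it increases complexity by at most $252t\beta$. Each point of $\bar Z_1$ is reached from $Z_0$ by cores and at most $18t\beta$ collars. So it has complexity at most $4536t^2\beta^2$. The length of a 1-piece therefore has complexity at most $9072t^2\beta^2+2\le P$.
\end{proof}

Apply Theorem \ref{t:dirichlet} to the numbers $x_j/2$, with $a=w$ and $q=P^4$. We obtain $\lambda$ with
$$P^3\nu\le P^{-504t}w\le\lambda\le w,$$
and for each letter $J$ an integer $v(J)\ge0$, depending only on $|J|$, such that
\begin{equation}\label{e:round1}
\big||J|-\lambda v(J)\big|\le\lambda/P^3.
\end{equation}
A letter is \emph{essential} if $v(J)>0$. Extend $v$ additively to intervals that are unions of letters. By Lemma \ref{l:letters}(2),
\begin{equation}\label{e:round2}
\big||I|-\lambda v(I)\big|\le\lambda/P^2\qquad\text{for such an interval with }|I|\le w.
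\end{equation}

A \emph{symbol} is an equivalence class of oriented essential letters under cores and the action of $H$. The reverse of a symbol $X$ is written $X^{-1}$. Since $H$ fixes $A$, each symbol has a well-defined oriented image $f(X)\subset A$.

\begin{lemma}\label{l:free}
If $g\in N$ and $gX=X^{\pm1}$ for a symbol $X$, then $g\in H$.
\end{lemma}

\begin{proof}
Exactly one end of a letter lies in $\bar Z_1$, so $gX\ne X^{-1}$. If $gX=X$, then a chain of cores carries a letter $J$ to $hgJ$ for some $h\in H$. The corresponding chain of bands carries either a whole run or the $w$-neighborhood of a point to its image under $hg$. By Lemma \ref{l:aperiodic}(2), $hg\in H$.
\end{proof}

\subsection{The pattern}
The \emph{word} of an oriented union of consecutive letters is the sequence of symbols of its essential letters. Cut each free collar at every place where both of its bases have a point of $Z_1$. We call the resulting parts \emph{strips}. They form at most $18t|Z_1/N|\le P$ orbits.

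By \eqref{e:round2}, the two bases of a strip $b$ have the same value $v(b)$. For either orientation of $b$, let $U_b$ and $U_b'$ be their words. These depend only on the $H$-orbit of the oriented strip. A \emph{substitution} replaces a subword $U_b$ by $U'_b$, or conversely.

Each corner of a triangle determines two words, one on each adjacent side. They are read, away from the corner, on the part of the run that maps into the leg. On a side outside $C$ the word is empty.

\begin{lemma}\label{l:words}
The two words at a corner are related by a sequence of substitutions. They are empty unless the corner has a regular or wide band.
\end{lemma}

\begin{proof}
If the corner has no such band, then the parts being read have length less than $2\nu$. By \eqref{e:round1} they contain no essential letter.

Otherwise, it suffices to treat cores and collars separately. The two bases of a core have the same word, and a free collar is a union of strips. For a redundant collar, follow the chain of Proposition \ref{p:redundant}. Every segment along it has its ends in $\bar Z_1$. A step within a core does not change the word. By the definition of $Z_1$, a mixed step is a union of whole strips and possibly a part of a core, so it changes the word by substitutions. Finally, $hI'$ and $I'$ have the same word.
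\end{proof}

Place $v(J)$ points in each letter $J$. Substitutions preserve the number of points, so at each corner we may join the points of the two words in order. This defines an $N$-invariant pattern, also denoted $v$. It satisfies (A1) by Lemma \ref{l:words}. A run of length at least $w$ contains an essential letter, by \eqref{e:round1} and Lemma \ref{l:letters}(2). By \eqref{e:w}, the pattern is nonempty and satisfies (A2).

\begin{lemma}\label{l:euler}
Some track of $v$ has virtually cyclic stabilizer in $N$.
\end{lemma}

\begin{proof}
Define a graph $\Theta$ as follows. For each pair $\{X,X^{-1}\}$ take $v(X)$ vertices, corresponding to the points placed in a letter of $X$. For each $H$-orbit of strips $b$ take $v(b)$ edges, joining the points of $U_b$ in order to those of $U_b'$. The group $N/H$ acts freely on $\Theta$, by Lemma \ref{l:free} and the freeness of the action on $K$. The quotient has Euler characteristic
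$$\chi=\sum_Jv(J)-\sum_bv(b),$$
where $J$ ranges over the classes in Lemma \ref{l:letters}(1) and $b$ over the orbits of strips.

The squares of the cores are those of depth at least $w$. Together with all vertices of $\Gamma$, they form a subgraph with at most $\sum_J|J|$ components. Each later accepted square lowers the number of components by one. All but at most $\nu$ squares in each free collar are accepted. Therefore
$$\sum_b|b|-18t\nu\le\sum_J|J|,$$
where $|b|$ is the width of $b$. By \eqref{e:round1} and \eqref{e:round2}, $\lambda\chi\ge-18t\nu-2\lambda/P>-\lambda$. Since $\chi$ is an integer, $\chi\ge0$.

So some component of $\Theta/N$ has trivial or infinite cyclic fundamental group. A component of $\Theta$ above it has cyclic stabilizer in $N/H$. The points of $v$ map equivariantly onto the vertices of $\Theta$, and by Lemma \ref{l:words} all points of a track map into one component. Since $H$ is finite, the lemma follows.
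\end{proof}

\subsection{Gates}
It remains to prove (A3) and (A4). These say that rounding has introduced no folding, and we deduce them from a local condition.

Let $\cL$ be the graph whose vertices are the symbols, with one edge for each $H$-orbit of oriented strips $b$ with $v(b)>0$. This edge joins the first symbols of $U_b$ and $U_b'$. The components of $\cL$ are called \emph{gates}.

\begin{lemma}\label{l:gates}
Each gate is a tree, and the images $f(X)$ of its symbols have an edge of $A$ in common.
\end{lemma}

\begin{proof}
The group $N/H$ acts freely on $\cL$, and the quotient has at most $2P$ edges.

Measure positions in an oriented letter from its initial point. An essential letter has length at least $\lambda-\lambda/P^3$. By \eqref{e:round2}, the first essential letter in a base of a strip begins within $\lambda/P^2$ of the start of that base. So the strip takes a position in $[\lambda/8,7\lambda/8]$ in one first letter to a position in the other, changing it by a constant of size at most $\lambda/P^2$.

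A path of at most $2P$ edges in $\cL$ can be followed by a chain, starting from any letter of its first symbol. At each edge we use cores to reach a strip in the given $H$-orbit, and then we cross that strip. This chain carries the positions $[\lambda/4,3\lambda/4]$ of the initial letter, and changes them by at most $2\lambda/P$ in total.

Suppose that $\cL/N$ has a simple cycle. Choose a segment $I$ within those positions, with integer ends and $|I|\ge\lambda/3$. Follow a lift of the cycle, and then further cores, to a translate of the initial letter. The change of position is at most $2\lambda/P\le|I|/\beta$, so by Lemma \ref{l:aperiodic}(1) it is zero. A unit segment of $I$ therefore traces a closed path in $\Gamma$. This path consists of squares of cores and one square of a strip for each edge of the cycle.

The latter squares have depth at least $\lambda/9>\nu$, so they are accepted. They are also distinct in $\Gamma$. Indeed, a repetition would come from the two orientations of one strip, and part of the chain would then carry a unit segment to a translate of its reverse. So the latest of them has its ends joined by earlier squares, and it is rejected. This is a contradiction.

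Thus $\cL/N$ is a forest, and each gate is a tree with at most $2P$ edges. A unit segment near the position $\lambda/2$ in a letter of one of its symbols is carried into a letter of each of the others. Its image is the required edge of $A$.
\end{proof}

A word $X_1\cdots X_k$ is \emph{legal} if $X_i^{-1}$ and $X_{i+1}$ lie in different gates for every $i$. Distinct letters in a run have images with no common edge. So by Lemma \ref{l:gates}, every word read along a run is legal. In particular the words $U_b$ and $U_b'$ are legal.

Let $Y$ be the 2-complex with one vertex, one edge for each pair $\{X,X^{-1}\}$, and one 2-cell attached along $U_b(U_b')^{-1}$ for each $H$-orbit of strips with $v(b)>0$. Mark $v(X)$ points on the edge $X$. In each 2-cell, join the points of $U_b$ in order to those of $U_b'$ by disjoint arcs. Lift these points and arcs to the universal cover $\widetilde Y$, and call the components of their union tracks.

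\begin{lemma}\label{l:legal}
A path in $\widetilde Y$ that spells a legal word does not meet the same track twice.
\end{lemma}

\begin{proof}
Subdivide $\widetilde Y$ along the tracks. Assign angle $\pi/2$ to each corner formed by an arc. In each original 2-cell, assign angle $0$ to the two corners where $U_b$ and $U_b'$ meet, and angle $\pi$ to the other original corners. In every new 2-cell the exterior angles then sum to $2\pi$.

Give the edges of the links these angles as lengths. The link of an original vertex is the forest $\cL$, with edges of length zero, together with edges of length $\pi$ that join different gates. The link of a marked point is a complete bipartite graph with edges of length $\pi/2$. Its two parts are the two directions along the edge and the directions along the track. So in every link an immersed cycle has length at least $2\pi$.

Suppose that the lemma fails. Then there is a closed path $\alpha\alpha'$, where $\alpha$ is a nontrivial subpath of the given path and $\alpha'$ is a reduced path, possibly trivial, in a track. Take a van Kampen diagram of least area for $\alpha\alpha'$. Its links immerse in those of $\widetilde Y$. The combinatorial Gauss--Bonnet formula \cite{MW} reads
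$$\sum_x\Big(2\pi-\pi\chi(\operatorname{link}x)-\text{the sum of the angles at }x\Big)=2\pi.$$

The summand is at most zero at an interior vertex, and at a vertex that the boundary path visits more than once. At a vertex visited once, the link is a path from the incoming to the outgoing direction. If the vertex is interior to $\alpha$ or to $\alpha'$, this path has length at least $\pi$, because $\alpha$ is legal and $\alpha'$ is reduced. So the summand is again at most zero.

Only the ends of $\alpha$ remain. They contribute at most $\pi/2$ each, or at most $\pi$ together if $\alpha'$ is trivial. The total is at most $\pi$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:round}]
Label each edge of $C$ by the word of its run, and each other edge of $K$ by the empty word. By Lemma \ref{l:words}, the boundary of every triangle spells the identity in $\pi_1Y$. Since $K$ is simply connected, the labels define a map from its 1-skeleton to $\widetilde Y$. A substitution does not change the ends of a path in $\widetilde Y$, or the sequence of tracks that it meets. So all points of a track of $v$ map to one track of $\widetilde Y$.

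Edges of $K$ spell legal words, so Lemma \ref{l:legal} gives (A3). Suppose that two edges from one vertex meet the same track first, and let $X,X'$ be their first symbols. The path $X^{-1}X'$ meets a track of $\widetilde Y$ twice, so it is not legal. Hence $X$ and $X'$ lie in one gate, and Lemma \ref{l:gates} gives (A4).

Thus $v$ is admissible, and Lemma \ref{l:euler} provides the required track.
\end{proof}

\section{The bound on the displacement}
\label{s:final}

We now combine the two halves of the argument.

\begin{ect}
Let $(G,\cP)$ have a presentation of length $\ell$, and suppose that it has no small splitting. Then every discrete and faithful $\rho:G\to\Isom(\HH^n)$, $n\ge2$, satisfies
$$B_\rho\le 2^{(600n\ell)^4}\Big(\log\frac1{\mu_n}+\max_{\gamma\in\cP}\|\rho(\gamma)\|\Big).$$
\end{ect}

\begin{proof}
Identify $G$ with $\rho(G)$. By Lemma \ref{l:triangular}, pass to a triangular presentation of size $t=5\ell$. This enlarges the generating set, so it does not decrease the displacement. By Theorem \ref{t:tree}, $G$ has no locally small tree. By Proposition \ref{p:approx}, $B_\rho\le D^{26tn^2}\Lambda$. Finally,
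\begin{align*}
\log_2D^{26tn^2}&=26tn^2\cdot3n\cdot15000t^2\cdot100nt\\
&=1.17\cdot10^8\,(5n\ell)^4\le(600n\ell)^4.\qedhere
\end{align*}
\end{proof}

\begin{exa}\label{e:sharp}
The group $\langle x,y\mid x^2,y^3,(xy)^7\rangle$ has no nontrivial splitting \cite{Se}, and it acts discretely and faithfully on $\HH^2\subset\HH^n$. Add a generator $a_0$ equal to a fixed hyperbolic element. Then add generators $a_1,\dots,a_k$ and relators $a_{i-1}^2a_i^{-1}$. The presentation has length $\ell=4k+O(1)$, while $B_\rho\ge\|\rho(a_k)\|=2^k\|\rho(a_0)\|$. So in every dimension $n\ge2$, a bound in terms of $\ell$ must be at least a constant multiple of $2^{\ell/4}$.
\end{exa}

\end{document}
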